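\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Pitch and onset of barber pole turbulence in the narrow gap limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The emergence of spiral turbulence from homogeneous turbulence is analysed
in the narrow gap limit, with the Reynolds stress closure of Benavides and
Barkley. The linear problem is solved with no truncation of the mean flow
across the gap. The instability is proved to be stationary, and an explicit
equation is obtained for its pitch. It gives a sharp upper bound, always
below the known value of $45^\circ$. When stress and dissipation are
proportional to the turbulent energy, this bound is $25.1^\circ$, whatever
the Reynolds number and the closure constants. For two wall-normal modes, the
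threshold, the wavelength and the Landau coefficient are found explicitly,
and the transition is proved to be continuous in a parameter range that is
also explicit.
\end{abstract}

\maketitle

Between counter-rotating cylinders, turbulence can wind itself into a regular
helix~\cite{Coles}, which Feynman likened to a barber pole~\cite{Feyn}. With
a very narrow gap, Prigent and Dauchot~\cite{PD} found that this helix grows
continuously out of homogeneous turbulence. It starts as a weak modulation,
with a pitch of $18^\circ$, which turns at the mean angular velocity of the
cylinders. The same modulation was then seen in plane Couette flow and fitted
by noisy Ginzburg--Landau equations~\cite{Prigent}. In channel flow, Kashyap
{\it et al.}~\cite{Kashyap} traced it to a linear instability of the
turbulent state, at $23^\circ$. Theoretical work has invoked the large scale
flow~\cite{HP,DS}, a Turing mechanism~\cite{Mann} and an instability of the
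streaks~\cite{streak}. Barkley and Tuckerman~\cite{BT} related the angle to
the wavelength by a force balance, which fixes neither.

The closest work to ours is that of Benavides and Barkley~\cite{BB}. They
closed the Reynolds equations, projected them on two wall-normal modes, and
found that the resulting model forms oblique bands through a linear
instability. From the condition that an eigenvalue vanishes, they derived the
bound $0<\theta_c<45^\circ$ on the pitch at onset. This leaves unexplained
why the measured values lie in a much narrower interval.

Keeping their closure but lifting the truncation of the mean flow, we obtain
an equation for the pitch and the optimal bound. After describing the model
and stating the results, we derive the exact dispersion relation. We deduce
from it the rotation rate, the pitch and the threshold, and then examine the
effect of no-slip walls. Finally we compute the nonlinear saturation of the
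modulation and compare with the measurements. All results are analytical.
They concern the closed equations, not the Navier--Stokes equations
themselves.

We work in the frame rotating at the mean angular velocity, and neglect
curvature and the Coriolis force. The azimuthal, radial and axial coordinates
are $x$, $y\in[-1,1]$ and $z$. We write $\nabla=(\partial_x,\partial_z)$,
$\nu=1/Re$, $\beta=\pi/2$ and $S=\sin\beta y$, and $\av{\cdot}$ is the
average over the gap. As in Ref.~\cite{BB}, the shear is driven by a
sinusoidal force between stress-free walls, a flow known to reproduce the
patterns of plane Couette flow~\cite{Chantry}. The Reynolds shear stress is
$A(q)\cos\beta y$, where $q(x,z,t)$ is the turbulent energy. The mean
velocity has a wall-parallel part $\bu$ and a wall-normal part $v$, and
\begin{gather}
\partial_t\bu+\bu\cdot\nabla\bu+v\,\partial_y\bu
 =-\nabla p-L_0\bu+[\gamma-\beta A(q)]\,S\,\ex ,\qquad
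\nabla\cdot\bu+\partial_yv=0,\qquad \partial_yp=0, \label{mom}\\
\partial_tq+\bu_0\cdot\nabla q=\tfrac12\beta A(q)\,u_1-E(q)
 +\nabla\cdot\left[D(q)\nabla q+\chi\,\bu_1(\bu_1\cdot\nabla q)\right],
 \label{tke}
\end{gather}
with $v=0$ and $\partial_y\bu=0$ at the walls. Here $\bu_0=\av{\bu}$,
$\bu_1=2\av{S\bu}$ and $u_1=\bu_1\cdot\ex$. The stress $A$, the dissipation
$E$ and the turbulent diffusivity $D$ are arbitrary smooth positive functions
of $q>0$, with $A'>0$. The constant $\chi\ge0$ measures the dispersion of $q$
by the shear. All of them may depend on $Re$.

The operator $L_0=\alpha-\nu\partial_y^2$ combines viscosity with a drag
$\alpha>0$. Its eigenfunctions are $e_0=1$ and
$e_j=\sqrt2\cos[j\beta(1-y)]$, so that $e_1=\sqrt2S$. Its eigenvalues are
$\gamma_j=\alpha+\nu j^2\beta^2$, and $\gamma=\gamma_1$. We treat together
Eq.~(\ref{mom}), referred to as $N=\infty$, and its Galerkin projections on
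$e_0,\dots,e_N$. Since the drag on $e_0$ is adjusted separately in
Ref.~\cite{BB}, we allow any $\gamma_0\in(0,\gamma_2]$, and any $\gamma_0>0$
if $N=1$. The case $N=1$ is the model of Ref.~\cite{BB} in the long-wave
approximation. In this approximation the pressure is uniform across the gap,
and horizontal viscous stresses and the production by $\partial_xv$ are
dropped. It requires wave numbers $k^2\ll\beta^2$ and $\nu k^2\ll\gamma_0$.
In the experiment~\cite{PD}, $k^2/\beta^2\simeq0.01$.

Homogeneous turbulence is a solution $\bu=US\ex$, $q=Q$, with
$\gamma(1-U)=\beta A$ and $\beta UA=2E$, so that $0<U<1$. Functions written
without argument are taken at $Q$. We define
\begin{equation}
r=E\left(\ln\frac AE\right)',\qquad g=\frac{\beta^2AA'}{2\gamma},\qquad
b=\frac12\left(1-\frac rg\right),\qquad \Lambda=\frac{\chi U^2}{D}.
\end{equation}
Thus $r$ is the growth rate of $q$ at frozen shear, $g$ is the damping rate
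due to the response of the shear, and $\Lambda$ compares dispersion with
diffusion. Uniform perturbations of $(U,Q)$ have growth rates $\sigma$ given
by $(\sigma-r)(\sigma+\gamma)+\gamma g=0$. We assume throughout that they
decay, that is, $r<\gamma$ and $b>0$. We call the closure {\it proportional}
when $A$ and $E$ are proportional to $q$. In that case $b=1/2$.

Consider perturbations proportional to $e^{\sigma t+i(k_xx+k_zz)}$, with
$\bk=k(s,c)$, $s=\sin\theta$ and $c=\cos\theta$. By symmetry we take
$0\le\theta\le90^\circ$. This angle is the pitch of Ref.~\cite{PD}. We set
$K=Uk_x$. {\it Onset} means that no mode grows while some mode, called
critical, is neutral. We prove the following.

(i) {\it For every $1\le N\le\infty$ and every $\bk\ne0$, at most one
eigenvalue has ${\rm Re}\,\sigma\ge0$, and it is real.}

(ii) {\it For every $1\le N\le\infty$, each critical mode has $\theta_c>0$
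and satisfies}
\begin{equation}
\tan^2\theta_c\,(1+\Lambda\sin^2\theta_c)+\frac{h\sqrt b}{\cos\theta_c}=1,
\qquad\mbox{\it where}\quad 1\le h\le\sqrt{1+\frac{\gamma_0}{2\gamma_2}},
\label{pitch}
\end{equation}
{\it and $h=1$ if $N=1$. Consequently}
\begin{equation}
\theta_c\le\theta_*(b)=\arccos\frac{\sqrt b+\sqrt{8+b}}{4}.
\label{bound}
\end{equation}
{\it For each $N$ and each $0<b<1$, no smaller bound holds. For $b\ge1$ there
is no instability.}

(iii) {\it Let $N=1$ and $b<1$, and let $\theta_c$ be the unique solution of
Eq.~(\ref{pitch}). Homogeneous turbulence is unstable if and only if}
\begin{equation}
\frac{\gamma_0\gamma D}{gU^2}<\sin^4\theta_c
\left(1-\frac{\sqrt b}{\cos\theta_c}\right).
\label{thr}
\end{equation}
{\it Onset corresponds to equality, and then}
\begin{equation}
K_c^2=\frac{2\gamma_0\gamma\sqrt b}{\cos\theta_c-\sqrt b}.
\label{Kc}
\end{equation}

(iv) {\it Let $N=1$, let the closure be proportional, and let $D(q)$ be
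affine. Suppose that $4/5\le QD'/D\le1$ and $\Lambda\le14$ at onset. When the
threshold is crossed transversally, steady stripes with the critical wave
vector bifurcate supercritically, whatever the value of $U$.}

The function $\theta_*$ is decreasing. It tends to $45^\circ$ only as
$b\to0$, that is, at a fold of the homogeneous branch. It equals $30^\circ$
at $b=1/3$, and
\begin{equation}
\theta_*(1/2)=\arccos\frac{1+\sqrt{17}}{4\sqrt2}\simeq25.09^\circ .
\end{equation}
Hence $\theta_c<25.1^\circ$ whenever $A/E$ does not increase with $q$.

We begin with the dispersion relation, for ${\rm Re}\,\sigma\ge0$. Let
$\tilde q$ be the perturbation of $q$. Let $u_\parallel$ and $u_\perp$ be the
components of the velocity perturbation along $(s,c)$ and $(c,-s)$.
Incompressibility gives $u_\parallel=\psi'(y)$ and $v=-ik\psi$, with
$\psi=\psi''=0$ at the walls. Equation~(\ref{mom}) becomes
\begin{align}
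(\sigma+L_0)\psi'+iK(S\psi'-S'\psi)&=-ikp-s\beta A'\tilde q\,S,\label{par}\\
Lu_\perp+cUS'v&=-c\beta A'\tilde q\,S,\label{perp}
\end{align}
where $L=\sigma+L_0+iKS$. For finite $N$ these equations are projected on the
retained modes. The operator $L$ is invertible, because its Hermitian part is
at least $L_0$.

We use an identity of the kind introduced by Meshalkin and Sinai for
Kolmogorov flow~\cite{MS}. The function $\omega=\psi''+\beta^2\psi$ vanishes
at the walls, and $(S\psi'-S'\psi)'=S\omega$. Its derivative
$\omega'=(\partial_y^2+\beta^2)u_\parallel$ contains only retained modes with
$j\ge2$. Multiply Eq.~(\ref{par}) by $\bar\omega'$ and average. The right
side gives zero. The advection term gives $-iK\av{S|\omega|^2}$, which is
imaginary. The real part therefore yields
\begin{equation}
\sum_{j\ge2}(j^2-1)({\rm Re}\,\sigma+\gamma_j)\,|\av{e_ju_\parallel}|^2=0 .
\end{equation}
Since also $\av{u_\parallel}=0$, the flow across the stripes is proportional
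to $S$. Then $S\psi'-S'\psi$ is independent of $y$ and is balanced by the
pressure, so that
\begin{equation}
u_\parallel=saS,\qquad v=\frac{ik_xa}{\beta}\cos\beta y,\qquad
a=-\frac{\beta A'\tilde q}{\sigma+\gamma}.
\end{equation}
Using $\sin^2\beta y+\cos^2\beta y=1$, Eq.~(\ref{perp}) reduces to
$L(u_\perp-caS)=-iKca$. The perturbation of $u_1$ is therefore
\begin{equation}
2\av{S(su_\parallel+cu_\perp)}=a\,(1-2c^2Y),\qquad
Y=iK\av{SL^{-1}1}=1-(\sigma+\gamma_0)\av{L^{-1}1},
\label{resp}
\end{equation}
where the last equality is the gap average of $LL^{-1}1=1$. Inserting this in
Eq.~(\ref{tke}) gives the exact dispersion relation
\begin{equation}
P(\sigma)\equiv(\sigma-r+Dk^2+\chi K^2)(\sigma+\gamma)+\gamma g
=2\gamma g\,c^2\,Y(\sigma,K).
\label{disp}
\end{equation}
No mode is lost, since $\tilde q=0$ forces the velocity perturbation to
vanish. Equation~(\ref{resp}) displays the mechanism. An excess of turbulence
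lowers the shear that feeds it. If the excess is oblique, it also drives a
jet along the stripes. The advection of this jet by the mean flow restores
the shear, and reverses the feedback when $2c^2Y>1$.

In the basis $e_j$, multiplication by $S$ is tridiagonal with zero diagonal.
Its entries are $\av{e_0Se_1}=1/\sqrt2$ and $\av{e_jSe_{j+1}}=1/2$ for
$j\ge1$. Eliminating the modes from the highest one down, we find
\begin{equation}
Y=\frac{K^2}{K^2+2(\sigma+\gamma_0)Z_1},\qquad
Z_j=\sigma+\gamma_j+\frac{K^2}{4Z_{j+1}},\qquad Z_N=\sigma+\gamma_N .
\label{cf}
\end{equation}
The operator $L$ remains uniformly coercive in a complex neighbourhood of
each point $(\sigma,K)$ under study. Its Galerkin approximations therefore
converge boundedly there, so that $Y$ and its derivatives converge as
$N\to\infty$. The non-strict inequalities on $Y$ obtained below for finite
$N$ thus hold for $N=\infty$ as well.

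We can now prove (i). Complex roots of Eq.~(\ref{disp}) come in conjugate
pairs, so let ${\rm Re}\,\sigma\ge0$ and ${\rm Im}\,\sigma>0$. The sector
$|\arg Z|\le\arg(\sigma+\gamma_0)$ is stable under addition and inversion. It
contains $\sigma+\gamma_j$ for $j\ge2$, hence also $Z_2$. It follows that
\[
(\sigma+\gamma_0)Z_1=(\sigma+\gamma_0)(\sigma+\gamma)
+\frac{K^2(\sigma+\gamma_0)}{4Z_2}
\]
has a positive imaginary part (the last term is absent if $N=1$). Thus
${\rm Im}\,Y\le0$, whereas
\[
{\rm Im}\,P=({\rm Im}\,\sigma)
(2\,{\rm Re}\,\sigma+\gamma-r+Dk^2+\chi K^2)>0 .
\]
There is therefore no such root. On the half-line $\sigma\ge0$, $Y$ is real
and analytic, and the inequality ${\rm Im}\,Y\le0$ just above this line gives
$\partial_\sigma Y\le0$. Meanwhile $P$ increases strictly to infinity. There
is thus at most one root, which proves (i). Comparing the two sides of
Eq.~(\ref{disp}) at $\sigma=0$, the mode $\bk$ grows, is neutral or decays
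according to the sign of
\begin{equation}
F(\bk)=c^2Y-b-\frac{Dk^2+\chi K^2}{2g}.
\label{F}
\end{equation}
From here on $Y$ stands for $Y(0,K)\in[0,1)$. A neutral or growing mode must
have $c^2Y>b$, which requires $b<1$ and $0<\theta<90^\circ$.

We turn to the pitch. Let $\vartheta=K^2\,\partial/\partial(K^2)$. At
$\sigma=0$, Eq.~(\ref{cf}) gives
\[
\vartheta Z_j=\frac{K^2}{4Z_{j+1}}
\left(1-\frac{\vartheta Z_{j+1}}{Z_{j+1}}\right),\qquad \vartheta Z_N=0 .
\]
By downward induction $0\le\vartheta Z_j\le Z_j$, and hence
$0\le\vartheta Z_1\le K^2/(4\gamma_2)$. Differentiating $Y$, we obtain
\begin{equation}
\vartheta Y=Y-h^2Y^2,\qquad h^2=1+\frac{2\gamma_0\,\vartheta Z_1}{K^2},
\label{ric}
\end{equation}
and $h$ lies in the interval stated in Eq.~(\ref{pitch}). This one factor
carries the whole effect of the higher modes on the pitch.

At a critical wave vector, $F$ has a maximum equal to zero. The bound of
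Ref.~\cite{BB} rests on stationarity with respect to the angle. We use
stationarity in both directions of the $\bk$ plane. Dilating $\bk$, and
varying $k_z$ at fixed $k_x$, give respectively
\begin{equation}
c^2(Y-h^2Y^2)=\frac{Dk^2}{2g}(1+\Lambda s^2),\qquad
s^2Y=\frac{Dk^2}{2g}.
\label{stat}
\end{equation}
Subtracting the first relation from $F=0$ removes both transport
coefficients:
\begin{equation}
h\,c\,Y=\sqrt b .
\label{Yc}
\end{equation}
The ratio of the two relations (\ref{stat}) is
$\tan^2\theta\,(1+\Lambda s^2)=1-h^2Y$. With Eq.~(\ref{Yc}), this is
Eq.~(\ref{pitch}). Since $h\ge1$ and $\Lambda\ge0$, we get
$\tan^2\theta+\sqrt b/c\le1$, or $2c^2-\sqrt b\,c-1\ge0$. This is the
bound~(\ref{bound}).

To see that it is optimal, vary $D$ at fixed $\Lambda$, which does not affect
the homogeneous state. We have $F\to-b$ as $k\to0$ and $F\to-\infty$ as
$k\to\infty$, so that $\sup F$ is continuous in $D>0$. Equation~(\ref{cf})
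gives
\[
\frac{K^2}{K^2[1+\gamma_0/(2\gamma_2)]+2\gamma_0\gamma}\le Y\le
\frac{K^2}{2\gamma_0\gamma},
\]
where $\gamma_0/(2\gamma_2)$ may be omitted if $N=1$. The upper estimate
shows that $\sup F<0$ for large $D$. Suppose $b<1$ and, if $N>1$, that
$\gamma_0/\gamma_2$ is small enough. The lower estimate then provides a $K$
with $Y>b$. Taking $k_z$ large and then $D$ small makes $F>0$. Onset
therefore occurs at some $D$. For $\Lambda=0$, Eq.~(\ref{pitch}) reads
$\theta_c=\theta_*(h^2b)$. The bound is thus attained for $N=1$, and
approached for any $N$ as $\gamma_0/\gamma_2\to0$. This completes the proof
of (ii).

For $N=1$ we have $h=1$ and $K^2=2\gamma_0\gamma Y/(1-Y)$. The left side of
Eq.~(\ref{pitch}) increases from $\sqrt b$ to infinity, so that $\theta_c$ is
unique. Equation~(\ref{Yc}) then gives Eq.~(\ref{Kc}). The second
relation~(\ref{stat}), with $k=K/(Us)$, gives equality in Eq.~(\ref{thr}).
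Since $F$ decreases strictly with $D$ at fixed $\Lambda$ and $\bk\neq0$,
statement (iii) follows.

Let us examine how no-slip walls change these results, at the level of a
two-mode projection similar to that of Lagha and Manneville~\cite{LM}. There
is now no drag and no driving force. The stress is $A(q)\phi(y)$, with $\phi$
even and zero at the walls, and the production is
$A\av{\phi\,\partial_y\bu}\cdot\ex$. The mean profile $\bar U(y)$ is odd, and
$\Lambda D$ still denotes the streamwise dispersion coefficient. We write the
perturbation as $\mathbf W f_0+\mathbf V f_1$, with $f_0=\sqrt2\cos\beta y$
and $f_1=\sqrt2\sin2\beta y$. Their damping rates are $\gamma_0=\nu\beta^2$
and $\gamma=4\nu\beta^2$. Incompressibility gives $\bk\cdot\mathbf W=0$ and
$v=-i(\bk\cdot\mathbf V)\Psi$, where $\Psi=\int_{-1}^yf_1\,dy$ is
proportional to $f_0^2$. An integration by parts then yields
$-\av{\bar U'f_0\Psi}=\frac32I$, with $I=\av{\bar Uf_0f_1}$, for any mean
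profile. With $G=\av{\phi f_1'}$, and assuming $IG\ne0$, the projected
equations are
\begin{equation}
(\sigma+\gamma_0)W_\perp=-iI\left(k_xV_\perp+\tfrac32kcV_\parallel\right),
\qquad
(\sigma+\gamma)\mathbf V+iIk_x\mathbf W=-GA'\tilde q\,\ex .
\end{equation}
The velocity perturbation changes the production by $GAV_x$. Eliminating
$\mathbf W$ and $\mathbf V$ gives Eq.~(\ref{disp}) for $N=1$, with
$\gamma g=G^2AA'$, $K^2=2I^2k_x^2$, and the factor $2$ on the right replaced
by $5/2$. Statement (i) and Eqs.~(\ref{pitch}), (\ref{bound}) and (\ref{Kc})
therefore hold with $h=1$ and $b=\frac25(1-r/g)$. For a proportional closure
they give
\begin{equation}
\theta_c\le\theta_*(2/5)\simeq28.0^\circ,\qquad
1.03<|I|\,Re/\lambda_x<1.25,
\label{noslip}
\end{equation}
where $\lambda_x=2\pi/k_x$ is the azimuthal wavelength.

We return to Eqs.~(\ref{mom}) and (\ref{tke}), with $N=1$, to study the
saturation. We seek steady solutions with no net flux across the stripes,
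depending only on $\varphi=k_xx+k_zz$, where $\bk$ is critical. The
projections of Eq.~(\ref{mom}) are
\[
u_{1\parallel}=sV,\qquad
\gamma_0u_{0\perp}=-\tfrac12k\,(u_{1\parallel}u_{1\perp})_\varphi,\qquad
\gamma(u_{1\perp}-cV)=-k\,u_{1\parallel}(u_{0\perp})_\varphi,
\]
where now $V=1-\beta A(q)/\gamma$. We set $V=U(1-w)$ and
$u_{1\perp}=cV(1+J)$, and use $w$ in place of $q$. Then $A(q)=(1+mw)A(Q)$,
with $m=U/(1-U)>0$. Eliminating $u_{0\perp}$, and dividing Eq.~(\ref{tke}) by
$\beta UA(q)/2$, we get
\begin{gather}
J=\frac{Y}{1-Y}\left[(1-w)^2(1+J)\right]_{\varphi\varphi},\label{J}\\
\rho(w)-w+c^2(1-w)J+\frac{Dk^2+\chi K^2}{g}\,
\frac{[\mu(w)w_\varphi]_\varphi}{1+mw}=0.\label{w}
\end{gather}
The closure enters through
\[
\rho=1-\frac{2E(q)}{\beta UA(q)}=(1-2b)w+2b(\rho_2w^2+\rho_3w^3+\cdots)
\]
and through $\mu=1+\mu_1w+\mu_2w^2+\cdots$, which is
$[D(q)+\chi s^2V^2]\,dq/dw$ divided by its value at $w=0$.

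Consider this system on even $2\pi$-periodic functions. After elimination of
$J$, its linearization multiplies $\cos j\varphi$ by $2F(j\bk)$. By (iii),
this factor vanishes at onset only for $j=1$. The linearization is thus a
Fredholm operator of index zero with a one-dimensional kernel. If $F(\bk)$
crosses zero at a nonzero rate as a parameter varies, the
Crandall--Rabinowitz theorem~\cite{CR} gives a unique smooth local branch of
nonuniform solutions. The shift $\varphi\to\varphi+\pi$ makes the bifurcation
a pitchfork. Along the branch, let $\epsilon$ be the coefficient of
$\cos\varphi$ in $w$, so that
\[
w=\epsilon\cos\varphi+\epsilon^2(w_0+w_2\cos2\varphi)+O(\epsilon^3),\qquad
J=2Y\epsilon\cos\varphi+\epsilon^2J_2\cos2\varphi+O(\epsilon^3).
\]
By Eq.~(\ref{J}), the first and second harmonics of $J$ are those of
$2w-w^2+2wJ-w^2J$, multiplied by $Y$ and by $4Y/(1+3Y)$ respectively. At
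onset, $c^2=b/Y^2$ and $(Dk^2+\chi K^2)/g=2b\zeta/Y$, where $\zeta=1-Y$.
Order $\epsilon^2$ then gives
\begin{equation}
w_0=\frac{m\zeta-1}{2Y}+\frac{\rho_2}{2},\qquad
w_2=\frac{5Y-3+(1+3Y)[\zeta(m-2\mu_1)+Y\rho_2]}{18Y\zeta},\qquad
J_2=\frac{2Y(4w_2+4Y-1)}{1+3Y}.
\label{second}
\end{equation}
Let $\Sigma=2w_0+w_2$. The cubic terms contribute
$\epsilon^3Y[(2Y-1)\Sigma+J_2-3Y/2]$ to the first harmonic of $J$, and
$\epsilon^3(Y\Sigma+J_2/2)$ to that of $wJ$. The first harmonic of
Eq.~(\ref{w}), divided by $2b\epsilon$, is therefore
\begin{gather}
F/b+C\epsilon^2=O(\epsilon^4),\label{landau}\\
C=\frac{(2Y-1)J_2-4Y\zeta\Sigma-3Y^2}{4Y^2}
+\frac{\zeta}{4Y}\left[2(m-\mu_1)\Sigma+8mw_2+2m\mu_1-\mu_2-3m^2\right]
+\rho_2\Sigma+\frac34\rho_3 .\label{C}
\end{gather}
This holds for any closure. The bifurcation is supercritical if $C<0$ and
subcritical if $C>0$.

For a proportional closure $\rho=0$, and substituting Eq.~(\ref{second})
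gives
\begin{equation}
\begin{split}
\frac{36Y^2}{\zeta}\,C={}&\frac{2-25\zeta+56\zeta^2+21\zeta^3}{\zeta^2}
+\frac{14-59\zeta-30\zeta^2}{\zeta}\,m
-\frac{10-55\zeta+12\zeta^2}{\zeta}\,\mu_1\\
&+(30\zeta-7)m^2-(26+3\zeta)m\mu_1+(8-6\zeta)\mu_1^2-9(1-\zeta)\mu_2 .
\end{split}
\label{Cprop}
\end{equation}
Let $\tau=\Lambda s^2/(1+\Lambda s^2)$ and $\kappa=(1-\tau)QD'/D$. For affine
$D(q)$ we have $\mu_1=\kappa m-2\tau$ and $\mu_2=\tau$.
Equations~(\ref{pitch}) and (\ref{Yc}) give
$\tan^2\theta_c=(1-\tau)\zeta=2Y^2-1$, that is, $1/\zeta=5-\tau-2\zeta$. With
this relation, the right side of Eq.~(\ref{Cprop}) becomes
$C_0+C_1m+C_2m^2$, where
\begin{align*}
C_0&=-19+31\zeta+8\zeta^2-(14-\zeta)\tau+(14-24\zeta)\tau^2,\\
C_1&=11-58\zeta+(38+6\zeta)\tau+\kappa\,[5+8\zeta-(22-24\zeta)\tau],\\
C_2&=30\zeta-7-(26+3\zeta)\kappa+(8-6\zeta)\kappa^2 .
\end{align*}
Assume the hypotheses of (iv). The left side of Eq.~(\ref{pitch}) is below
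$0.991$ at $18^\circ$, so that $18^\circ<\theta_c\le\theta_*(1/2)$. It
follows that $0.219<\zeta<0.257$, $0\le\tau<0.6$ and $0.32<\kappa\le1$.
Moreover $d\zeta/d\tau=1/(\zeta^{-2}-2)>0.05$, so that
$\zeta>0.219+0.05\,\tau$. Term by term, these inequalities give
\[
C_0\le-10.5-8.4\,\tau,\qquad
C_1\le-1.7+36.7\,\tau+\max(0,\,7.1-15.8\,\tau)\le5.4+25\,\tau,\qquad
C_2\le-7.1 .
\]
For $m>0$, the right side of Eq.~(\ref{Cprop}) is thus bounded above by a
concave quadratic in $m$ with discriminant
$(5.4+25\tau)^2-28.4\,(10.5+8.4\tau)$. This discriminant is convex in $\tau$
and negative at $\tau=0$ and $\tau=0.6$, hence negative in between. Therefore
$C<0$ for every $m>0$, which proves (iv).

These results may be set against the observations of Ref.~\cite{PD}. By (i),
the modulation appears at rest in the frame of the mean rotation, as
measured. Symmetry alone would also have allowed a pair of waves travelling
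in opposite directions. By (iv) and Eq.~(\ref{landau}), its squared amplitude
grows linearly with the distance to threshold, which is the law assumed there
to locate the transition. For $b=1/2$ and $h=1$, Eq.~(\ref{pitch}) gives
$\theta_c=25.1^\circ$, $23^\circ$, $20^\circ$ and $18^\circ$ for $\Lambda=0$,
$1.9$, $7.4$ and $15$. A large change in the transport coefficients thus
moves the pitch by only a few degrees. The higher modes matter less still:
for $\Lambda=0$ and $\gamma_0\le\gamma_2/8$, the pitch lies between
$24.1^\circ$ and $25.1^\circ$ for every $N$.

For the wavelength, a linear mean profile has $I=32/(9\pi^2)$, and
Eq.~(\ref{noslip}) gives $2.8<Re/\lambda_x<3.5$. This brackets the estimate
$Re/\lambda_x\simeq\pi$ of Ref.~\cite{BT}. The three thresholds of
Ref.~\cite{PD} give $2.4$, $3.1$ and $3.6$, taking $Re=(R_i-R_o)/4$ in terms
of the inner and outer Reynolds numbers. Only the order of magnitude is
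significant here, because the S-shaped turbulent profile has a smaller $I$.

The scope of the analysis is limited in several ways. The value $25.1^\circ$
requires $b\ge1/2$. The fit adopted in Ref.~\cite{BB} has $E\propto q$ and
$A\propto\sqrt{q^2+\eta^2}-\eta$, which is proportional up to a small cutoff
$\eta$. For that fit
\[
2b=1-\frac{U}{1-U}\,\frac{\eta}{\eta+\sqrt{Q^2+\eta^2}},
\]
and (i)--(iii) apply with this lower value of $b$. Statement (iv) persists
for small enough $\eta/Q$ by continuity, and otherwise Eq.~(\ref{C}) decides.
The saturation and the no-slip problem are treated with two modes only. We
have not studied the competition between the two helicities. Nor have we
included the fluctuations of the turbulence, which blur the threshold in real
flows~\cite{Prigent,Gome}.

Within this closure, the birth of spiral turbulence can thus be described
analytically. First, the instability is stationary at every wall-normal
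resolution. Second, its pitch obeys the explicit law~(\ref{pitch}), which
replaces the bound of $45^\circ$ by an optimal one, equal to $25.1^\circ$ for
proportional closures. Finally, for two modes, the threshold, the wavelength
and the amplitude are explicit, and for the closures in (iv) the modulated
state branches continuously from homogeneous turbulence.

\begin{thebibliography}{99}

\bibitem{Coles}
D. Coles, J. Fluid Mech. {\bf 21}, 385 (1965);
C. Van Atta, J. Fluid Mech. {\bf 25}, 495 (1966).

\bibitem{Feyn}
R. P. Feynman, R. B. Leighton and M. Sands, {\it The Feynman Lectures on
Physics} (Addison-Wesley, Reading, MA, 1964), vol. 2.

\bibitem{PD}
A. Prigent and O. Dauchot, {\it ``Barber pole turbulence'' in large aspect
ratio Taylor-Couette flow}, arXiv:cond-mat/0009241 (2000).

\bibitem{Prigent}
A. Prigent, G. Gr\'egoire, H. Chat\'e, O. Dauchot and W. van Saarloos,
Phys. Rev. Lett. {\bf 89}, 014501 (2002).

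\bibitem{Kashyap}
P. V. Kashyap, Y. Duguet and O. Dauchot, Phys. Rev. Lett. {\bf 129}, 244501
(2022).

\bibitem{HP}
F. Hayot and Y. Pomeau, Phys. Rev. E {\bf 50}, 2019 (1994).

\bibitem{DS}
Y. Duguet and P. Schlatter, Phys. Rev. Lett. {\bf 110}, 034502 (2013).

\bibitem{Mann}
P. Manneville, Europhys. Lett. {\bf 98}, 64001 (2012).

\bibitem{streak}
{\it Large-scale streak instabilities of transitional channel flow},
arXiv:2507.03132 (2025).

\bibitem{BT}
D. Barkley and L. S. Tuckerman, J. Fluid Mech. {\bf 576}, 109 (2007).

\bibitem{BB}
S. J. Benavides and D. Barkley, Proc. R. Soc. A {\bf 481}, 20250391 (2025);
arXiv:2309.12879.

\bibitem{Chantry}
M. Chantry, L. S. Tuckerman and D. Barkley, J. Fluid Mech. {\bf 791}, R8
(2016).

\bibitem{MS}
L. D. Meshalkin and Ya. G. Sinai, J. Appl. Math. Mech. {\bf 25}, 1700 (1961).

\bibitem{LM}
M. Lagha and P. Manneville, Eur. Phys. J. B {\bf 58}, 433 (2007).

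\bibitem{CR}
M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. {\bf 8}, 321 (1971).

\bibitem{Gome}
S. Gom\'e, L. S. Tuckerman and D. Barkley, J. Fluid Mech. {\bf 964}, A17
(2023).

\end{thebibliography}
\end{document}
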